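\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Hb}{\overline H}
\newcommand{\mb}{\overline m}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[A short proof of error estimates for stochastic homogenization]{A short proof of the error estimates for the stochastic homogenization of Hamilton-Jacobi equations}
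\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the error estimates and convergence rates of Armstrong, Cardaliaguet and Souganidis for level-set convex Hamilton-Jacobi equations in random environments with a finite range of dependence. The bias of the metric problem is bounded by one application of the Borsuk-Ulam theorem. A single comparison lemma, applied to three explicit cones, then treats the approximate cell problem and the initial value problem, both on and off the flat spot. The hypotheses are unchanged, and the exponent $\frac18$ in the rate of homogenization improves to $\frac15$.
\end{abstract}

\maketitle

\section{Introduction}

We study the rate at which the solutions of
\begin{equation}\label{HJe}
u^\ep_t+H\left(Du^\ep,\frac x\ep,\omega\right)=0\quad\mbox{in}\ \Rd\times(0,\infty)
\end{equation}
approach, as $\ep\to0$, those of the homogenized equation
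\begin{equation}\label{HJ}
u_t+\Hb(Du)=0\quad\mbox{in}\ \Rd\times(0,\infty).
\end{equation}
The random Hamiltonian $H(p,y,\omega)$ is stationary in $y$, and coercive and level-set convex in $p$. Almost sure convergence in ergodic environments is due to Souganidis~\cite{S} and Rezakhanlou and Tarver~\cite{RT} for convex $H$, and to Armstrong and Souganidis~\cite{AS} in the level-set convex case. The first rates were found by Armstrong, Cardaliaguet and Souganidis~\cite{ACS}, for environments with a finite range of dependence.

The purpose of this paper is to give a simpler proof of the five main theorems of~\cite{ACS}. Up to logarithms, the rate we obtain is
\[
-C\ep^{\frac15}\le u^\ep-u\le C\ep^{\frac15\wedge\frac d{3d+\theta}}.
\]
Here $\theta$ is the exponent in a tail condition, which is needed only for the upper bound. In~\cite{ACS} that bound has $\frac18$ in place of $\frac15$.

The proof in~\cite{ACS} is built on the \emph{metric problem}, whose solution $m_\mu(y,x)$ is a random distance from $x$ to $y$ associated with the level $\mu$ of $H$. It has four parts. A martingale shows that $m_\mu(y,0)$ concentrates about its mean $M_\mu(y)$. The bias between $M_\mu$ and its large-scale limit $\mb_\mu$ is estimated by means of exponential sums over hyperplanes, Hammersley's lemma and a convex hull argument. These estimates are passed to the \emph{approximate cell problem}
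\begin{equation}\label{acp}
\delta v^\delta+H(p+Dv^\delta,y,\omega)=0\quad\mbox{in}\ \Rd,
\end{equation}
with separate arguments for the ballistic regime $\Hb(p)>0$ and for the flat spot $\Hb(p)=0$. Finally, $v^\delta$ serves as a corrector in a comparison argument with tripled variables, following Capuzzo-Dolcetta and Ishii~\cite{CDI}.

We keep the martingale and replace the other three parts by two observations.

The first concerns the bias. Any curve from $0$ to $2y$ can be cut into $d+1$ arcs which split into two groups, each with total displacement $y$. Applied to a nearly optimal curve in one typical environment, this shows that $2M_\mu(y)-M_\mu(2y)$ is at most of the order of the fluctuations. A dyadic sum gives the same bound for the bias.

The second is that correctors are unnecessary. It suffices to have, on each ball of a fixed large radius, a supersolution lying almost above a given plane and agreeing with it at the center, together with a subsolution with the opposite property. Such \emph{barriers} can be written down: two are cones of the metric, and the one for the flat spot is a Euclidean cone. No regularity in $p$ is required of them, because they enter only after the usual doubling of variables has selected a slope. One comparison lemma then serves for~\eqref{HJe} and~\eqref{acp} alike.

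The ingredients have precedents. The martingale method is due to Kesten~\cite{K}, and we use the version of Zhang~\cite{Z} and~\cite{ACS}, with a lattice discretization like that of Cooperman~\cite{Co}. The cutting of a curve is the theorem of Hobby and Rice~\cite{HR}. A lemma of this kind was used for periodic metrics by Burago~\cite{Bu} and for periodic Hamilton-Jacobi equations by Tran and Yu~\cite{TY}. To our recollection it also enters the adaptation in~\cite{Co} of Alexander's method~\cite{Al}. Approximate superadditivity under doubling appears in Howard and Newman~\cite{HN}. Tessera~\cite{Te} extracts information on the mean distance from one typical environment, and obtains a bias of the same order as ours for lattice first-passage percolation. Comparison with metric cones, and the role on the flat spot of the points where $H(0,\cdot)$ is nearly maximal, come from~\cite{AS,ACS}. Testing on balls of a fixed size follows the spirit of Evans~\cite{E} and Caffarelli and Souganidis~\cite{CS}. Our contribution is the short route through these ideas, in particular the treatment of both equations and both regimes by one lemma.

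The methods of~\cite{ACS} have been extended to viscous and geometric equations~\cite{AC1,AC2,FI} and to the G equation~\cite{Co}. In the last case an optimal control formula gives the better exponent $\frac12$. We use no such formula for $u^\ep$, since $H$ need not be convex.

\subsection*{Outline of the paper}
Section~\ref{s.main} contains the hypotheses and the results, and Section~\ref{s.pre} the preliminaries. The fluctuations and the bias of the metric problem are estimated in Sections~\ref{s.fluc} and~\ref{s.bias}. In Section~\ref{s.cell} we construct the barriers and apply them to~\eqref{acp}, and in Section~\ref{s.hom} we apply them to~\eqref{HJe}. The elementary properties of $m_\mu$ are proved in the appendix. No result of~\cite{ACS} is used.

\subsection*{Notation and conventions}
We fix $K\geq1$. The positive constants $C$ and $c$ depend only on $d$, $K$ and the hypotheses on $H$, and may change from line to line. Since $K$ is arbitrary, we apply earlier results with a larger $K$ when needed. We write $B(x,r)$ for the open ball, $B_r:=B(0,r)$, and $\wedge$, $\vee$ for minimum and maximum. The variable $\omega$ is usually suppressed. Differential inequalities are meant in the viscosity sense.

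\section{The hypotheses and the main results}\label{s.main}

\subsection{The hypotheses}
The following assumptions, which are those of~\cite{ACS}, hold throughout. The function $H:\Rd\times\Rd\times\Omega\to\R$ is measurable, where $(\Omega,\F,\Prob)$ is a probability space carrying a measure-preserving group $(\tau_z)_{z\in\Rd}$, and
\begin{equation}\label{stat}
H(p,y,\tau_z\omega)=H(p,y+z,\omega).
\end{equation}
For a Borel set $V\subseteq\Rd$, let $\G(V)$ be the $\sigma$-algebra generated by $H(p,y,\cdot)$ with $p\in\Rd$ and $y\in V$. Then
\begin{equation}\label{frd}
\G(V)\ \mbox{and}\ \G(W)\ \mbox{are independent whenever}\ \dist(V,W)\geq1.
\end{equation}
For every $R>0$, uniformly in $\omega$,
\begin{equation}\label{reg}
H\ \mbox{is bounded, uniformly continuous and Lipschitz in $p$ on}\ B_R\times\Rd.
\end{equation}
There is a function $\Lambda$, nondecreasing in each variable, with $\Lambda(\mu,\nu)\le\mu\vee\nu$ and strict inequality for $\mu\neq\nu$, such that
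\begin{equation}\label{qc}
H\left(\tfrac12(p+q),y\right)\le\Lambda\big(H(p,y),H(q,y)\big).
\end{equation}
Finally,
\begin{equation}\label{coer}
\lim_{|p|\to\infty}\essinf_\Omega H(p,0,\cdot)=\infty,\qquad H(p,y)\geq H(0,y),\qquad \esssup_\Omega H(0,0,\cdot)=0.
\end{equation}
After discarding an invariant null set, we may suppose that $H(0,y,\omega)\le0$ for all $(y,\omega)$ and that $H$ is coercive uniformly in $(y,\omega)$.

Where stated, we also assume the tail condition that, for some $\theta\geq0$ and $c>0$,
\begin{equation}\label{tail}
\Prob\left[H(0,0,\cdot)>-\lambda\right]\geq c\lambda^\theta\quad\mbox{for}\ 0<\lambda\le c.
\end{equation}
With a smaller constant, the inequality then holds for all $0<\lambda\le1$.

\subsection{The main results}
The functions $m_\mu$, $\mb_\mu$ and $\Hb$ are defined in Section~\ref{s.pre}. We begin with the metric problem.

\begin{thm}[The metric problem]\label{t.metric}
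For $0<\mu\le K$, $|y|\geq1$ and $\lambda>0$,
\[
\Prob\left[m_\mu(y,0)-\mb_\mu(y)\le-\lambda\right]\le\exp\left(-\frac{\mu\lambda^2}{C|y|}\right).
\]
If moreover $\lambda\geq C\big(\frac{|y|}\mu\log(2+\frac{|y|}\mu)\big)^{1/2}$, then
\[
\Prob\left[m_\mu(y,0)-\mb_\mu(y)\geq\lambda\right]\le\exp\left(-\frac{\mu\lambda^2}{C|y|}\right).
\]
\end{thm}

The next two results concern the bounded solution $v^\delta(\cdot\,;p)$ of~\eqref{acp}.

\begin{thm}[Error estimates for the approximate cell problem]\label{t.cell}
Let $|p|\le K$ and $\delta,\lambda\in(0,1]$. Then
\begin{align}
\Prob\left[-\delta v^\delta(0;p)\geq\Hb(p)+\lambda\right]&\le\frac C\delta\exp\left(-\frac{\lambda^3}{C\delta}\right),\tag{i}\\
\Prob\left[-\delta v^\delta(0;p)\le\Hb(p)-\lambda\right]&\le\frac C\delta\exp\left(-\frac{\Hb(p)\lambda^2}{C\delta}\right),\tag{ii}\\
\intertext{and, under~\eqref{tail},}
\Prob\left[-\delta v^\delta(0;p)\le\Hb(p)-\lambda\right]&\le\frac C\delta\exp\left(-\frac1C\left(\frac{\lambda^3}\delta\wedge\frac{\lambda^{d+\theta}}{\delta^d}\right)\right).\tag{iii}
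\end{align}
\end{thm}

\begin{thm}[Rate for the approximate cell problem]\label{t.cellrate}
With probability one, the following hold for every $|p|\le K$, all sufficiently small $\delta$ and all $|y|\le\delta^{-2}$:
\begin{enumerate}
\item[(i)] $-\delta v^\delta(y;p)-\Hb(p)\le C(\delta|\log\delta|)^{1/3}$;
\item[(ii)] if $\Hb(p)>0$, then $-\delta v^\delta(y;p)-\Hb(p)\geq-C\big(\delta|\log\delta|/\Hb(p)\big)^{1/2}$;
\item[(iii)] under~\eqref{tail}, $-\delta v^\delta(y;p)-\Hb(p)\geq-C(\delta|\log\delta|)^{1/3}-C(\delta^d|\log\delta|)^{1/(d+\theta)}$.
\end{enumerate}
\end{thm}

In the last two results, $u^\ep$ and $u$ solve~\eqref{HJe} and~\eqref{HJ} with the same initial datum $u_0$, where $\|u_0\|_{C^{0,1}(\Rd)}\le K$.

\begin{thm}[Error estimates for homogenization]\label{t.hom}
For $0<\ep\le1$, $T\geq1$ and $\lambda>0$,
\begin{align}
\Prob\Big[\inf_{B_T\times[0,T]}(u^\ep-u)\le-\lambda T\Big]&\le\frac{CT}\ep\exp\left(-\frac{T\lambda^5}{C\ep}\right),\tag{i}\\
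\intertext{and, under~\eqref{tail},}
\Prob\Big[\sup_{B_T\times[0,T]}(u^\ep-u)\geq\lambda T\Big]&\le\frac{CT}\ep\exp\left(-\frac1C\left(\frac{T\lambda^5}\ep\wedge\frac{T^d\lambda^{3d+\theta}}{\ep^d}\right)\right).\tag{ii}
\end{align}
\end{thm}

\begin{thm}[Rate for homogenization]\label{t.homrate}
With probability one, the following hold in $B_T\times[0,T]$ for all sufficiently small $\ep$, every $T\geq1$ and every $u_0$ as above:
\begin{enumerate}
\item[(i)] $u^\ep-u\geq-CT(\ep|\log\ep|)^{1/5}$;
\item[(ii)] under~\eqref{tail}, $u^\ep-u\le CT(\ep|\log\ep|)^{1/5}+CT(\ep^d|\log\ep|)^{1/(3d+\theta)}$.
\end{enumerate}
\end{thm}

\begin{remark}
Each theorem implies the one with the same number in~\cite{ACS}. The threshold in Theorem~\ref{t.metric} is at most a constant multiple of the one there, which contains the terms $|y|^{1/2}\mu^{-3/2}$ and $|y|^{2/3}\mu^{-1}$. Theorem~\ref{t.cell} has a smaller prefactor and no lower bound on $\lambda$. The bounds in Theorems~\ref{t.cellrate}(iii) and~\ref{t.homrate}(ii) are, respectively,
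\[
O\big(\delta^{\frac16\wedge\frac d{d+\theta}}|\log\delta|^{\frac14}\big)\qquad\mbox{and}\qquad O\big(T\ep^{\frac18\wedge\frac d{3d+\theta}}|\log\ep|^{\frac3{16}}\big).
\]
The prefactor in \cite[Theorem~4]{ACS} is $CT^{6d}\lambda^{9d}\ep^{-6d}$. It dominates ours because $\lambda^3\geq\ep$ in the range considered there. (The condition $\lambda\geq C\ep^{1/8}|\log\ep|^{3/16}$ in part~(ii) of that theorem has to be read with $\ep$ bounded away from $1$. At $\ep=1$ it would allow $\lambda\to0$ and force $u^1\le u$, which is false in general.) We do not revisit the supplementary results of~\cite{ACS} on the necessity of~\eqref{tail} and on almost periodic media.
\end{remark}

\section{Preliminaries}\label{s.pre}

\subsection{The metric problem}
For $\mu>0$, define the \emph{cost} $I_\mu(\gamma)$ of a Lipschitz curve $\gamma$ by
\[
I_\mu(\gamma):=\int J_\mu(\dot\gamma(s),\gamma(s))\,ds,\qquad J_\mu(q,y):=\max\{p\cdot q:H(p,y)\le\mu\},
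\]
and set
\[
m_\mu(y,x):=\inf\{I_\mu(\gamma):\gamma\ \mbox{runs from $x$ to $y$}\}.
\]
The following facts are classical (see~\cite{L}) and are proved in the appendix. Part~(iv) shows that $m_\mu$ is the function so denoted in~\cite{ACS}.

\begin{prop}\label{p.basic}
Let $0<\mu\le K$.
\begin{enumerate}
\item[(i)] The cost of a curve lies between $c\mu$ and $C$ times its length. Consequently
\[
c\mu|y-x|\le m_\mu(y,x)\le C|y-x|,\qquad m_\mu(y,x)\le m_\mu(y,z)+m_\mu(z,x),
\]
and $m_\mu$ is $C$-Lipschitz in each variable.
\item[(ii)] $m_\mu(y,x)$ is continuous and nondecreasing in $\mu$, and $m_{\mu+Cs}(y,x)\geq m_\mu(y,x)+s|y-x|$ for $0\le s\le1$.
\item[(iii)] The infimum of $I_\mu$ over any deterministic family of curves lying in a Borel set $V$ is $\G(V)$-measurable.
\item[(iv)] The functions $m_\mu(\cdot,x)$ and $-m_\mu(x,\cdot)$ satisfy $H(Dw,y)\le\mu$ in $\Rd$. The former is the largest Lipschitz subsolution vanishing at $x$.
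\item[(v)] The function $m_\mu(\cdot,x)$ satisfies $H(Dw,y)\geq\mu$ in $\Rd\setminus\{x\}$.
\end{enumerate}
\end{prop}

\subsection{The effective Hamiltonian}
By~\eqref{stat}, $m_\mu(y,x)$ has the same law as $m_\mu(y-x,0)$. Hence $M_\mu(y):=\E[m_\mu(y,0)]$ is subadditive and $C$-Lipschitz. By Fekete's lemma, the limit
\begin{equation}\label{mbar}
\mb_\mu(y):=\lim_{t\to\infty}t^{-1}M_\mu(ty)\le M_\mu(y)
\end{equation}
exists. It is positively homogeneous and $C$-Lipschitz in $y$, and nondecreasing in $\mu$. As in~\cite{AS,ACS}, the effective Hamiltonian is
\begin{equation}\label{Hbar}
\Hb(p):=\inf\{\mu>0:\mb_\mu(y)\geq p\cdot y\ \mbox{for all}\ y\in\Rd\}.
\end{equation}
It is locally bounded, because $J_\mu(q,\cdot)\geq p\cdot q$ once $\mu\geq\sup H(p,\cdot,\cdot)$. It is coercive by Proposition~\ref{p.basic}(i), and locally Lipschitz by the inequality in Proposition~\ref{p.basic}(ii).

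\subsection{Quoted results}
We use three textbook results.

\emph{Well-posedness} (see~\cite{Ba,Tr}). By~\eqref{reg} and coercivity, \eqref{acp} has a unique bounded, uniformly continuous solution, and~\eqref{HJe} and~\eqref{HJ} have unique Lipschitz solutions with datum $u_0$. There is a constant $L\geq1$, depending only on $K$ and $H$, such that, for $|p|\le K$ and $\|u_0\|_{C^{0,1}(\Rd)}\le K$,
\begin{equation}\label{lip}
|\delta v^\delta|\le L,\qquad\mbox{and $v^\delta$, $u^\ep$, $u$ are $L$-Lipschitz on their domains.}
\end{equation}

\emph{Azuma's inequality}~\cite{Az}. If a martingale satisfies $|X_{k+1}-X_k|\le A$ for all $k$, then $\Prob[X_N-X_0\geq\lambda]\le\exp(-\lambda^2/(2A^2N))$ for $\lambda>0$ and $N\geq1$.

\emph{The Borsuk-Ulam theorem} (see~\cite{Ma}). Every continuous odd map from the unit sphere of $\R^{d+1}$ to $\Rd$ has a zero.

\section{The fluctuations of the metric problem}\label{s.fluc}

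In this section and the next we fix $0<\mu\le K$ and often drop it from the notation.

\begin{prop}\label{p.fluc}
For $y\in\Rd$, $T\geq1$, $\lambda>0$ and either choice of sign,
\[
\Prob\left[m(y,0)\le T\ \ \mbox{and}\ \ \pm\big(m(y,0)-M(y)\big)\geq\lambda\right]\le\exp\left(-\frac{\mu\lambda^2}{CT}\right).
\]
\end{prop}

\begin{proof}
For a nonempty set $A\subseteq\Rd$, put $m(z,A):=\inf_{x\in A}m(z,x)$ and $\Psi(A):=\E[m(y,A)]$. Both are $C$-Lipschitz in $A$ for the Hausdorff distance. Let $h:=c\mu$, with $c$ as in Proposition~\ref{p.basic}(i). For $k=0,1,\ldots$, define
\[
f_k:=m(\cdot,0)\wedge kh,\qquad R_k:=\{0\}\cup\{f_k<kh\},\qquad S_k:=\{n\in\Zd:\dist(n,R_k)<\sqrt d\}.
\]
The $\sigma$-algebras $\F_k:=\sigma(f_k(z):z\in\Rd)$ increase with $k$, and $\F_0$ is trivial. The finite set $S_k$ is $\F_k$-measurable, since it is determined by the values of $f_k$ at rational points.

\emph{Step 1.} For every $z\in\Rd$,
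\begin{equation}\label{dpp}
m(z,0)=f_k(z)+m(z,R_k).
\end{equation}
This is clear if $k=0$ or $z\in R_k$. Otherwise, the triangle inequality gives ``$\le$'', and cutting a curve from $0$ to $z$ just before its cost reaches $kh$ gives ``$\geq$''. In particular $m(z,R_k)\le h$ for $z\in R_{k+1}$. Thus $R_k\subseteq R_{k+1}$ are within Hausdorff distance $1$, and
\begin{equation}\label{incr}
|f_{k+1}(y)-f_k(y)|+|\Psi(S_{k+1})-\Psi(S_k)|\le C.
\end{equation}

\emph{Step 2.} We claim that, almost surely,
\begin{equation}\label{markov}
\big|\E[m(y,R_k)\,|\,\F_k]-\Psi(S_k)\big|\le C.
\end{equation}
Fix a finite set $S\subseteq\Zd$ containing $0$, and let $U:=S+B_{\sqrt d}$ and $V:=U+B_1$. Define $f_k'$, $R_k'$ and $S_k'$ as above, but admitting only curves which lie in $U$. By Proposition~\ref{p.basic}(iii), $f_k'$ and $S_k'$ are $\G(U)$-measurable.

If $S_k=S$, then $U$ contains the closure of $R_k$. If $S_k'=S$, then it contains the closure of $R_k'$. In either case a curve from $0$ of cost less than $kh$ cannot leave $U$, because its first exit point would lie in both closures. Hence $f_k=f_k'$ in either case. It follows that $\{S_k=S\}=\{S_k'=S\}$, and that the intersection of this event with any member of $\F_k$ belongs to $\G(U)$.

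On the other hand, $m(y,V)$ is $\G(\Rd\setminus V)$-measurable. Indeed, it vanishes if $y\in V$, and otherwise it is the infimum of the costs of curves in $\Rd\setminus V$ from $\partial V$ to $y$. By~\eqref{frd},
\[
\E[m(y,V)\,|\,\F_k]=\Psi(V)\quad\mbox{on}\ \{S_k=S\}.
\]
On this event $R_k$, $S$ and $V$ are within Hausdorff distance $C$ of one another. As there are countably many choices of $S$, this proves~\eqref{markov}.

\emph{Step 3.} By~\eqref{dpp} and~\eqref{markov}, the martingale $X_k:=\E[m(y,0)\,|\,\F_k]$ stays within $C$ of $f_k(y)+\Psi(S_k)$. Its increments are therefore bounded by $C$, in view of~\eqref{incr}. Let $N:=\lfloor T/h\rfloor+1\le CT/\mu$. The event $\{m(y,0)\le T\}=\{f_N(y)\le T\}$ belongs to $\F_N$, and on it $X_N=f_N(y)=m(y,0)$. Since $X_0=M(y)$, Azuma's inequality applied to $\pm X_k$ completes the proof.
\end{proof}

\section{The bias of the metric problem}\label{s.bias}

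Write $\Delta(s):=(s\log(2+s))^{1/2}$.

\begin{prop}\label{p.bias}
For $|y|\geq1$, we have $0\le M(y)-\mb(y)\le C\Delta(|y|/\mu)$.
\end{prop}

\begin{proof}
The lower bound is~\eqref{mbar}. Let $s:=|y|/\mu\geq1/K$. The main point is the inequality
\begin{equation}\label{double}
2M(y)\le M(2y)+C\Delta(s).
\end{equation}

\emph{Step 1.} We select an environment. Take $T:=C|y|$ with $C$ large, and $\lambda:=A\Delta(s)$. Consider the conditions
\begin{gather}
m(2y,0)\le M(2y)+\lambda,\label{good1}\\
M(b-a)\le m(b,a)+\lambda\quad\mbox{for all}\ a,b\in\Zd\cap B_{Cs}\ \mbox{with}\ m(b,a)\le T.\label{good2}
\end{gather}
By Proposition~\ref{p.fluc} and a union bound, the probability that one of them fails is at most $C(2+s)^{2d-A^2/C}$. This is less than $1$ for a large constant $A$, so we may fix an $\omega$ for which both hold.

Choose a curve $\gamma:[0,1]\to\Rd$ from $0$ to $2y$ with $I(\gamma)\le m(2y,0)+1$. Its cost is at most $C|y|$, and so its length is at most $Cs$. If the constants defining $T$ and $B_{Cs}$ are large enough, then~\eqref{good2} applies to the lattice points nearest to the endpoints of any arc of $\gamma$. Therefore
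\begin{equation}\label{arcs}
M\big(\gamma(t')-\gamma(t)\big)\le I\big(\gamma|_{[t,t']}\big)+\lambda+C\quad\mbox{for all}\ 0\le t\le t'\le1.
\end{equation}

\emph{Step 2.} We cut the curve. For $\xi$ in the unit sphere of $\R^{d+1}$, set
\[
t_0:=0,\qquad t_i:=\xi_1^2+\cdots+\xi_i^2,\qquad z_i:=\gamma(t_i)-\gamma(t_{i-1})\qquad(1\le i\le d+1).
\]
The map $\xi\mapsto\sum_i\sgn(\xi_i)z_i$ is odd. It is continuous, because $z_i\to0$ as $\xi_i\to0$. By the Borsuk-Ulam theorem it vanishes at some $\xi$. Since $\sum_iz_i=2y$, we then have
\[
\sum_{\xi_i>0}z_i=\sum_{\xi_i<0}z_i=y.
\]
Subadditivity of $M$, \eqref{arcs} and~\eqref{good1} now give
\[
2M(y)\le\sum_{i=1}^{d+1}M(z_i)\le I(\gamma)+(d+1)(\lambda+C)\le M(2y)+(d+2)\lambda+C,
\]
which is~\eqref{double}.

\emph{Step 3.} We sum over dyadic scales. Since $\Delta(2^ks)\le2^{k/2}(k+1)^{1/2}\Delta(s)$,
\[
M(y)-\mb(y)=\sum_{k=0}^\infty\frac{2M(2^ky)-M(2^{k+1}y)}{2^{k+1}}\le C\sum_{k=0}^\infty\frac{\Delta(2^ks)}{2^k}\le C\Delta(s).\qedhere
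\]
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{t.metric}}]
Apply Proposition~\ref{p.fluc} with $T=C|y|$, so that $m(y,0)\le T$ always holds, and use Proposition~\ref{p.bias}.
\end{proof}

We record a consequence for the next section.

\begin{cor}\label{c.touch}
If $\mu=\Hb(p)>0$, then $\mb_\mu(y)\geq p\cdot y$ for all $y$, with equality at some unit vector.
\end{cor}

\begin{proof}
The function $M_\nu(y)$ is continuous in $\nu>0$ by Proposition~\ref{p.basic}(ii) and dominated convergence. By Proposition~\ref{p.bias}, the limit~\eqref{mbar} is locally uniform in $\nu>0$. Hence $\nu\mapsto\min_{|e|=1}(\mb_\nu(e)-p\cdot e)$ is continuous. By~\eqref{Hbar}, it is negative for $\nu<\mu$ and nonnegative for $\nu>\mu$, so it vanishes at $\mu$.
\end{proof}

\section{Barriers and the approximate cell problem}\label{s.cell}

\subsection{Construction of the barriers}

\begin{definition}
Let $x,p\in\Rd$ and $r,\lambda>0$, and let $w$ be continuous on $\overline B(x,r)$ with $w(x)=0$. We call $w$ an \emph{upper $(r,\lambda)$-barrier at $(x,p)$} if
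\[
w(y)\geq p\cdot(y-x)-\lambda r\quad\mbox{and}\quad H(Dw,y)\geq\Hb(p)-\lambda\quad\mbox{in}\ B(x,r),
\]
and a \emph{lower $(r,\lambda)$-barrier at $(x,p)$} if
\[
w(y)\le p\cdot(y-x)+\lambda r\quad\mbox{and}\quad H(Dw,y)\le\Hb(p)+\lambda\quad\mbox{in}\ B(x,r).
\]
\end{definition}

Given $r\geq2$, $0<\lambda\le1$ and $\nu>0$, we consider three assertions about $(r,\lambda)$-barriers, and attach a number $E$ to each.
\begin{enumerate}
\item[(a)] Lower barriers exist at every $(x,p)\in B_{r^6}\times\overline B_K$. Here $E:=\lambda^3r$.
\item[(b)] Upper barriers exist at every $(x,p)\in B_{r^6}\times\overline B_K$ with $\Hb(p)\geq\nu$. Here $E:=\nu\lambda^2r$.
\item[(c)] Upper barriers exist at every $(x,p)\in B_{r^6}\times\overline B_K$. Here $E:=\lambda^3r\wedge\lambda^{d+\theta}r^d$, and we assume~\eqref{tail}.
\end{enumerate}
In~(b) we may suppose $\nu\le\max_{\overline B_K}\Hb$, as the assertion is otherwise vacuous. Thus $\lambda r\geq cE$ in all three cases, and $\nu r\geq E$ in~(b).

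\begin{prop}\label{p.barrier}
If $E\geq C\log r$, then the corresponding assertion holds outside an event of probability at most $\exp(-E/C)$. Moreover, there is almost surely an $r_0<\infty$ such that it holds for all $r\geq r_0$ and all $\lambda,\nu$ with $E\geq C\log r$.
\end{prop}

\begin{proof}
Replacing $\lambda$ by $\lambda/C$ changes $E$ by a bounded factor, so it suffices to construct $(r,C\lambda)$-barriers. The condition $E\geq C\log r$ makes $\lambda r$ as large as we wish. It also allows us to absorb any fixed power of $r$ that arises in a union bound.

\emph{Step 1.} Suppose that $0<\mu\le C$ and that $\mu\lambda^2r$ exceeds a large multiple of $\log r$. Then, outside an event of probability $\exp(-\mu\lambda^2r/C)$,
\begin{equation}\label{unif}
|m_\mu(y,z)-\mb_\mu(y-z)|\le\lambda r\quad\mbox{whenever}\ z\in B_{2r^6}\ \mbox{and}\ |y-z|\le2r.
\end{equation}
Indeed, we have $1/\mu\le r$, so $\lambda r/2$ exceeds the threshold in Theorem~\ref{t.metric} at distances up to $Cr$. It also exceeds the error made in rounding $y$ and $z$ to $\Zd$. A union bound over at most $Cr^{7d}$ pairs of lattice points gives the claim.

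\emph{Step 2. Proof of (a).} Impose~\eqref{unif} for all positive integer multiples $\mu$ of $\lambda$ up to $1+\max_{\overline B_K}\Hb$. There are at most $Cr$ of them. Given $(x,p)$, choose such a $\mu$ with $\Hb(p)<\mu\le\Hb(p)+\lambda$, and put
\[
w(y):=-m_\mu(x,y).
\]
Then $H(Dw,y)\le\mu$ by Proposition~\ref{p.basic}(iv). By~\eqref{unif} and~\eqref{Hbar}, in $B(x,r)$,
\[
w(y)\le-\mb_\mu(x-y)+\lambda r\le p\cdot(y-x)+\lambda r.
\]

\emph{Step 3. Proof of (b).} Choose a subset $P$ of $\{|p|\le K,\ \Hb(p)\geq\nu\}$, with at most $Cr^d$ points, which comes within $\lambda$ of every point of that set. Impose~\eqref{unif} with $\mu=\Hb(p')$ for each $p'\in P$. Given $(x,p)$, take $p'\in P$ with $|p-p'|\le\lambda$ and set $\mu:=\Hb(p')$. Corollary~\ref{c.touch} provides a unit vector $e$ with $\mb_\mu(e)=p'\cdot e$. Put
\[
w(y):=m_\mu(y,z)-m_\mu(x,z),\qquad z:=x-re.
\]
Since $z\notin B(x,r)$, Proposition~\ref{p.basic}(v) gives $H(Dw,y)\geq\mu\geq\Hb(p)-C\lambda$ in $B(x,r)$. In the same ball,
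\[
w(y)\geq\mb_\mu(y-z)-\mb_\mu(re)-2\lambda r\geq p'\cdot(y-x)-2\lambda r\geq p\cdot(y-x)-3\lambda r.
\]

\emph{Step 4. Proof of (c).} By~(b) with $\nu=\lambda$, we need only consider $p$ with $\Hb(p)<\lambda$. A ball of radius $\lambda r$ contains at least $c(\lambda r)^d$ points at mutual distances at least $1$. By~\eqref{frd} and~\eqref{tail}, the probability that $H(0,\cdot)\le-\lambda$ at all of them is at most $\exp(-c\lambda^{d+\theta}r^d)$. Take a union bound over the balls centered in $\Zd\cap B_{2r^6}$. Outside an event of the required probability, every $x\in B_{r^6}$ is then within $2\lambda r$ of a point $z$ with $H(0,z)>-\lambda$.

Fix a constant $A\geq K$ such that $H(q,\cdot)\geq0$ for $|q|=A$, and put
\[
w(y):=A|y-z|-A|x-z|.
\]
Away from $z$ we have $H(Dw,y)\geq0$. At $z$, every slope $q$ satisfies $H(q,z)\geq H(0,z)>-\lambda$, by~\eqref{coer}. Thus $H(Dw,y)\geq-\lambda\geq\Hb(p)-2\lambda$ everywhere. Also,
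\[
w(y)\geq A|y-x|-2A|x-z|\geq p\cdot(y-x)-4A\lambda r.
\]

\emph{Step 5. The almost sure statement.} First let $r$, $\lambda$ and $\nu$ be integer powers of $2$. For $r=2^n$, at most $Cn^2$ choices of the parameters satisfy $E\geq C\log r$, and each fails with probability at most $2^{-n}$. By the Borel-Cantelli lemma, almost surely only finitely many fail.

For general parameters, choose powers of two $r'\in[r,2r)$, $\lambda'\in(\lambda/4,\lambda/2]$ and $\nu'\in(\nu/2,\nu]$. This changes $E$ by a bounded factor, and an $(r',\lambda')$-barrier restricts to an $(r,\lambda)$-barrier.
\end{proof}

\subsection{The comparison lemma}
The remaining lemmas are deterministic. They use only~\eqref{reg}, \eqref{lip} and the local Lipschitz continuity of $\Hb$. These properties persist when $H(p,y)$ and $\Hb(p)$ are replaced by $-H(-p,y)$ and $-\Hb(-p)$, and all functions and slopes change sign. This reflection exchanges upper and lower barriers, so we give the proofs for upper barriers only.

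The next lemma says that a subsolution which lies almost below a plane on a large ball almost satisfies the homogenized inequality.

\begin{lem}\label{l.comp}
Let $0<\lambda\le1$, and let $Q\subseteq\Rd\times\R$ be the ball of radius $r$ centered at $X_0=(x_0,t_0)$. Let $f\in C(\Rd)$, and let $W$ be $K$-Lipschitz on $\overline Q$ with
\[
W_t+H(DW,y)\le f(y)\quad\mbox{and}\quad W\le\ell+\lambda r\quad\mbox{in}\ Q,
\]
where $\ell(y,t):=W(X_0)+p\cdot(y-x_0)+a(t-t_0)$. If there is an upper $(r,\lambda)$-barrier at $(x_0,p)$, then there is a point $X_1=(y_1,t_1)\in Q$ such that
\[
W(X_1)\geq\ell(X_1)-\lambda r\qquad\mbox{and}\qquad a+\Hb(p)\le f(y_1)+C\lambda.
\]
\end{lem}

\begin{proof}
We may suppose that $X_0=0$ and $W(0)=0$. With $w$ the barrier, set
\[
Z(y,t):=w(y)+at,\qquad\phi(X):=3\lambda|X|^2/r.
\]
Then $Z\geq\ell-\lambda r$ and $Z_t+H(DZ,y)\geq a+\Hb(p)-\lambda$ in $Q$. The function $W-Z-\phi$ vanishes at $0$ and is at most $-\lambda r$ on $\partial Q$. It therefore has a nonnegative maximum at some $X_1\in Q$. In particular $W(X_1)\geq Z(X_1)\geq\ell(X_1)-\lambda r$.

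For $\kappa>0$, let $(X_\kappa,Y_\kappa)$ maximize
\[
W(X)-Z(Y)-\phi(X)-|X-X_1|^2-|X-Y|^2/(2\kappa)
\]
over $\overline Q\times\overline Q$. Both points tend to $X_1$ as $\kappa\to0$. Since $W$ is $K$-Lipschitz, $(X_\kappa-Y_\kappa)/\kappa$ converges along a subsequence to some $(q,b)$ with $|(q,b)|\le C$. Let $(q',b')$ be the gradient of $\phi$ at $X_1$, so that $|(q',b')|\le6\lambda$. In the limit, the two viscosity inequalities read
\[
b+b'+H(q+q',y_1)\le f(y_1),\qquad b+H(q,y_1)\geq a+\Hb(p)-\lambda.
\]
Subtracting them and using~\eqref{reg} completes the proof.
\end{proof}

\subsection{Application to the approximate cell problem}

\begin{lem}\label{l.cell}
Let $|p|\le K$, $0<\lambda\le1$, $y\in\Rd$ and $r:=1/\delta$. If there are upper $(r,\lambda)$-barriers at $(x,p)$ for all $x$ with $|x-y|\le2Lr/\lambda$, then
\[
-\delta v^\delta(y;p)\geq\Hb(p)-C\lambda.
\]
With lower barriers instead, $-\delta v^\delta(y;p)\le\Hb(p)+C\lambda$.
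\end{lem}

\begin{proof}
Write $v:=v^\delta(\cdot\,;p)$, and let $x_0$ maximize $v-\lambda|\cdot-y|$. Then
\[
v(x_0)\geq v(y),\qquad v\le v(x_0)+\lambda|\cdot-x_0|,\qquad|x_0-y|\le2Lr/\lambda,
\]
the last by~\eqref{lip}. Apply Lemma~\ref{l.comp} at $(x_0,0)$ to $W(x,t):=p\cdot x+v(x)$, with $a=0$ and $f=-\delta v$. We obtain a point $y_1$ with $v(y_1)\geq v(x_0)-\lambda r\geq v(y)-\lambda r$ and
\[
\Hb(p)\le-\delta v(y_1)+C\lambda\le-\delta v(y)+(C+1)\lambda.\qedhere
\]
\end{proof}

\begin{proof}[{\bf Proof of Theorems~\ref{t.cell} and~\ref{t.cellrate}}]
Let $r:=1/\delta$. For parts (i), (ii) and (iii) we use assertions (a), (b) and (c), respectively, with $\nu=\Hb(p)$ in~(b). If $E\geq C\log(2r)$, then $\lambda r$ is large, so $r\geq2$ and $r^2+2Lr/\lambda<r^6$. The assertion then supplies the barriers required by Lemma~\ref{l.cell}, for every $|y|\le\delta^{-2}$.

Theorem~\ref{t.cell} follows from the first part of Proposition~\ref{p.barrier}, applied with $\lambda/C$ in place of $\lambda$. Note that when $E<C\log(2r)$, the bound to be proved is at least $1$.

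Theorem~\ref{t.cellrate} follows from the second part. Take for $\lambda$ a large constant multiple of the rate in the statement. Then $E\geq C\log(2r)$ and $\lambda\le1$ for all small $\delta$.
\end{proof}

\section{Error estimates for homogenization}\label{s.hom}

Fix $0<\ep\le1$ and $T\geq1$, and write $\rho:=T/\ep\geq1$.

\begin{lem}\label{l.hom}
Let $0<\lambda\le1$ and $r:=\lambda^2\rho$. If there are upper $(r,\lambda)$-barriers at all $(x,p)$ with $|x|\le C\rho/\lambda^2$ and $|p|\le2L$, then
\[
u^\ep-u\le C\lambda T\quad\mbox{in}\ B_T\times[0,T].
\]
With lower barriers instead, $u^\ep-u\geq-C\lambda T$ in the same set.
\end{lem}

\begin{proof}
The functions $W(X):=\ep^{-1}u^\ep(\ep X)$ and $\overline W(X):=\ep^{-1}u(\ep X)$ solve~\eqref{HJe} with $\ep=1$ and~\eqref{HJ}, respectively. They are $L$-Lipschitz and agree at time zero. We must show that $W-\overline W\le C\lambda\rho$ in $B_\rho\times[0,\rho]$.

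\emph{Step 1.} We double the variables. Let $\alpha:=\lambda\rho$, so that $r=\lambda\alpha$, and let $A\geq1$ be a constant to be chosen. For $X=(x,t)$ and $Y=(y,s)$ in $\Rd\times[0,\infty)$, set
\[
\Phi(X,Y):=W(X)-\overline W(Y)-\frac{|X-Y|^2}{2\alpha}-\psi(Y),\qquad\psi(y,s):=\lambda\left(\sqrt{1+|y|^2}+As+\frac{s^2}\rho\right).
\]
Since $W(X)-\overline W(Y)\le L|X-Y|+2Ls$, the function $\Phi$ tends to $-\infty$ at infinity and satisfies
\begin{equation}\label{Phi}
\Phi(X,Y)\le2Ls+\tfrac12L^2\alpha-\psi(Y).
\end{equation}
Let its maximum be attained at $X_0=(x_0,t_0)$, $Y_0=(y_0,s_0)$, and put $(p,a):=(X_0-Y_0)/\alpha$. Comparison with $\Phi(Y_0,Y_0)$ gives $|X_0-Y_0|\le2L\alpha$, and thus $|p|\le2L$. Comparison with $\Phi(0,0)=-\lambda$, using~\eqref{Phi} and $2Ls-\lambda s^2/\rho\le L^2\rho/\lambda$, gives $|y_0|\le C\rho/\lambda^2$. Hence $|x_0|\le C\rho/\lambda^2$, with $C$ independent of $A$, and there is an upper barrier at $(x_0,p)$.

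\emph{Step 2.} We show that $t_0\le2L\alpha$ if $A$ is large. Suppose that $t_0>2L\alpha$, so that $s_0>0$ and $t_0>r$. The supersolution inequality for $\overline W$ at $Y_0$ is
\[
a-\psi_s(Y_0)+\Hb\big(p-D_y\psi(Y_0)\big)\geq0.
\]
As $\psi_s\geq A\lambda$ and $|D_y\psi|\le\lambda$, we deduce that $a+\Hb(p)\geq(A-C)\lambda$.

On the other hand, the inequality $\Phi(X,Y_0)\le\Phi(X_0,Y_0)$ says that
\[
W(X)\le W(X_0)+(p,a)\cdot(X-X_0)+\frac{|X-X_0|^2}{2\alpha}.
\]
The last term is at most $\lambda r$ for $|X-X_0|\le r$. Lemma~\ref{l.comp} with $f=0$ therefore yields $a+\Hb(p)\le C\lambda$. Neither constant $C$ depends on $A$, so fixing $A$ large gives a contradiction.

\emph{Step 3.} It follows that $s_0\le4L\alpha$, and so $\max\Phi\le C\alpha$ by~\eqref{Phi}. For $Y\in B_\rho\times[0,\rho]$ we conclude that
\[
W(Y)-\overline W(Y)=\Phi(Y,Y)+\psi(Y)\le C\lambda\rho.\qedhere
\]
\end{proof}

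\begin{proof}[{\bf Proof of Theorems~\ref{t.hom} and~\ref{t.homrate}}]
Let $0<\lambda\le1$ and $r:=\lambda^2\rho\le\rho$. We use assertion~(a) for part~(i) and assertion~(c) for part~(ii), with $2L$ in place of $K$. The corresponding values of $E$ are
\[
\lambda^5\rho\qquad\mbox{and}\qquad\lambda^5\rho\wedge\lambda^{3d+\theta}\rho^d.
\]
If $E\geq C\log(2\rho)$, then $E\geq C\log r$ and $r\geq\lambda r\geq E$ is large. Hence $C\rho/\lambda^2=Cr/\lambda^4\le Cr^5<r^6$, and the assertion supplies the barriers required by Lemma~\ref{l.hom}.

Theorem~\ref{t.hom} follows from the first part of Proposition~\ref{p.barrier}, applied with $\lambda/C$ in place of $\lambda$. The two remaining cases are trivial. If $E<C\log(2\rho)$, the bound to be proved is at least $1$. If $\lambda/C>1$, the event in question is empty, because $|u^\ep-u|\le2LT$.

For Theorem~\ref{t.homrate}, take for $\lambda$ a large constant multiple of $(\ep|\log\ep|)^{1/5}$ in part~(i), and of $(\ep|\log\ep|)^{1/5}+(\ep^d|\log\ep|)^{1/(3d+\theta)}$ in part~(ii). For small $\ep$ we have $\lambda\le1$ and
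\[
r\geq E\geq CT|\log\ep|\geq C\log(2\rho).
\]
Thus $r\geq r_0$ once $\ep$ is small, and the second part of Proposition~\ref{p.barrier} applies. The barriers do not involve $u_0$, so one event of full probability serves for all $u_0$ and $T$.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{p.basic}}

For $\mu>0$, the set $\{p:H(p,y)\le\mu\}$ is compact, and it is convex by~\eqref{qc}. If $p$ belongs to it, then $H(0,y)<\mu$ and~\eqref{qc} give, by induction, $H((1-2^{-k})p,y)<\mu$ for all $k\geq0$. Therefore
\[
J_\mu(q,y)=\sup\{p\cdot q:p\in\mathbb Q^d,\ H(p,y)<\mu\}.
\]
This formula shows that $J_\mu(q,y)$ is $\G(\{y\})$-measurable and lower semicontinuous in $(\mu,q,y)$. The definition shows that it is upper semicontinuous, so it is continuous.

(i) By $H(0,\cdot)\le0$, \eqref{reg} and coercivity, we have $c\mu|q|\le J_\mu(q,y)\le C|q|$. The triangle inequality follows by concatenating curves.

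(ii) By~\eqref{reg}, $J_{\mu+Cs}(q,y)\geq J_\mu(q,y)+s|q|$, which gives the inequality. Monotonicity is clear. For $\mu$ in a compact subset of $(0,\infty)$, only curves of bounded length matter in the definition of $m_\mu(y,x)$. Their costs are equicontinuous in $\mu$, because $J$ is continuous and positively homogeneous in $q$.

(iii) The cost of a single curve in $V$ is $\G(V)$-measurable by Fubini's theorem. Parametrize all curves by $[0,1]$. The cost is continuous in the separable norm of $W^{1,1}$, so the infimum may be restricted to a deterministic countable subfamily.

(iv) By the triangle inequality, it suffices to show that a Lipschitz function $w$ is a subsolution if and only if $w(y)-w(z)\le m_\mu(y,z)$ for all $y,z$. Assume this inequality, and let a $C^1$ function $\phi$ touch $w$ from above at $y$. Then, as $s\downarrow0$,
\[
\phi(y)-\phi(y-sq)\le m_\mu(y,y-sq)\le sJ_\mu(q,y)+o(s).
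\]
Thus $D\phi(y)\cdot q\le J_\mu(q,y)$ for all $q$, and $H(D\phi(y),y)\le\mu$ by convexity of the sublevel set. Conversely, a Lipschitz subsolution satisfies $Dw\cdot q\le J_\mu(q,\cdot)$ almost everywhere. Mollify $w$, integrate along a curve from $z$ to $y$, and pass to the limit using the continuity of $J_\mu$.

(v) Suppose that a $C^1$ function $\phi$ touches $m_\mu(\cdot,x)$ from below at $y\neq x$, and that $H(D\phi(y),y)<\mu$. For some $0<\eta<|y-x|$, every $z\in\overline B(y,\eta)$ satisfies
\[
\phi(z)\le m_\mu(z,x)\qquad\mbox{and}\qquad J_\mu(q,z)\geq D\phi(z)\cdot q+\eta|q|\quad\mbox{for all}\ q.
\]
A curve from $x$ to $y$ meets $\partial B(y,\eta)$ for the last time at some point $z$. Its cost is therefore at least
\[
m_\mu(z,x)+\phi(y)-\phi(z)+\eta^2\geq m_\mu(y,x)+\eta^2,
\]
which contradicts the definition of $m_\mu(y,x)$.\qed

\end{document}
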